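\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\g{\mathfrak g}\def\ii{\mathrm i}\def\ee{\mathrm e}
\def\cU{\mathcal U}\def\cP{\mathcal P}\def\cH{\mathcal H}
\def\cT{\mathcal T}\def\cW{\mathcal W}\def\cO{\mathcal O}\def\cZ{\mathcal Z}
\def\bU{\mathbf U}\def\til{\widetilde}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Langlands duality for integrable positive representations of split real quantum groups}
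\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the transcendental relations turn every integrable positive representation of $\cU_q(\g_\R)$ into one of the Langlands dual $\cU_{\til q}({}^L\g_\R)$, with the same smooth vectors. This holds for all symmetrizable Cartan matrices and all irrational $b^2>0$, and the proof uses no explicit model. In finite type, and for positive central characters, we determine all linear endomorphisms of the module of smooth vectors. For the positive principal series, of any type and parameter, they form exactly the image of the modified Langlands dual quantum group.
\end{abstract}

{\small\noindent\textbf{Keywords.} Langlands duality; transcendental relations; smooth vectors; double commutant

\noindent\textbf{2020 MSC:} 17B37, 47L60, 13F60}

\tableofcontents

\section{Introduction}
This paper extends the Langlands duality found by Ip \cite{Ip2} for the positive principal series to all integrable positive representations, and to all symmetrizable Cartan matrices. In finite type we then recover the Langlands dual from the action of $\cU_q(\g_\R)$ alone.

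Let $q_i=\ee^{\pi\ii b_i^2}$. In a positive representation the rescaled generators $e_i,f_i,K_i$ are positive self-adjoint operators, so one can form
\begin{equation}\label{trans}
\til e_i=e_i^{1/b_i^2},\qquad \til f_i=f_i^{1/b_i^2},\qquad \til K_i=K_i^{1/b_i^2}.
\end{equation}
The positive principal series $\cP_\lambda$ was constructed in \cite{FI,Ip1,Ip2}, following the rank one theory \cite{Fa,PT,BT}. By \cite[Theorem 1.1]{Ip2}, on $\cP_\lambda$ the operators \eqref{trans} satisfy the relations of $\cU_{\til q}({}^L\g_\R)$. Goncharov and Shen \cite{GS} later placed this within the modular duality of cluster varieties \cite{FG}, and Ip \cite{Ip6} extended it to the parabolic series. These proofs work in quantum torus models.

Some hypothesis is needed in a general statement, since $q$ determines $b^2$ only modulo $2$. The defining relations give a rule for moving a generator $y$ past an integer power $x^z$ of another generator. We call a positive representation \emph{integrable} if this rule persists for complex $z$ (Definition \ref{defint}). Integrability conditions in rank one go back to \cite{Sch}, and relations between complex powers of generators appear in \cite{Ip3,Su}. Our condition is linear in $y$, and so assumes no relation between two dual generators. We write $\cP^\infty$ for the common domain of all words in the generators.

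\begin{Thm}[Langlands duality]\label{A}
Let $\g$ be a symmetrizable Kac--Moody algebra, $b^2>0$ irrational, and $\cP$ an integrable positive representation of $\cU_q(\g_\R)$. Then the operators \eqref{trans} form an integrable positive representation of $\cU_{\til q}({}^L\g_\R)$. Its space of smooth vectors is again $\cP^\infty$, and there the two sets of generators commute up to sign.

Conversely, a regular positive representation whose generators commute up to sign with the operators \eqref{trans} is integrable. Both statements also hold for the Borel parts.
\end{Thm}

The proof explains why the Cartan matrix is transposed. A Serre relation bounds the growth of $e_i^{-z}e_je_i^z$ as $|\mathrm{Im}\,z|\to\infty$, with exponent $\pi b_i^2|a_{ij}|$. Passing from $e_j$ to $\til e_j$ divides the exponent by $b_j^2$, which gives $\pi|a_{ji}|$.

Now let $\g$ be of finite type. Let $\bU$ and $\til\bU$ be the two commuting modified quantum groups in simply-connected form, $\bU^{ad}$ and $\til\bU^{ad}$ their adjoint forms, and $\bU_\chi$, $\til\bU_{\til\chi}$ their central quotients (Section \ref{sec:comm}). It is stated in \cite[Theorem 1.4]{Ip2} that the commutant of the adjoint form is the Langlands dual, but no domain or class of operators is specified. We allow all linear maps of $\cP^\infty$, continuous or not. Let $\cZ(\cP)$ be the algebra of those commuting with all generators and all dual generators.

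\begin{Thm}\label{B}
Let $\cP$ be an integrable positive representation on which the center of the Langlands dual acts by a positive character $\til\chi$ (Definition \ref{defpos}). Then
\[\End_{\bU^{ad}}(\cP^\infty)=\til\bU_{\til\chi}\otimes\cZ(\cP).\]
If $\cP$ is irreducible, the endomorphisms having an adjoint on $\cP^\infty$ form exactly $\til\bU_{\til\chi}$. The same holds with the two quantum groups exchanged.
\end{Thm}

The positivity of the character cannot be dropped (Example \ref{ex}). For the principal series we obtain a double commutant theorem without further hypotheses.

\begin{Thm}\label{Cthm}
For every simple $\g$, every irrational $b^2>0$ and every $\lambda\in\R^n$, singular or not, $\cP_\lambda$ is integrable, both its central characters are positive, and
\[\End_{\bU^{ad}}(\cP_\lambda^\infty)=\til\bU_{\til\chi},\qquad
\End_{\til\bU^{ad}}(\cP_\lambda^\infty)=\bU_\chi .\]
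\end{Thm}

The closest analytic result is due to Ip and Tan \cite{IT}, who prove in type $A$ that bounded operators strongly commuting with the generators are scalars. We do not treat rational $b^2$.

Section \ref{sec:pre} fixes notation. Section \ref{sec:int} defines integrability and verifies it for cluster realizations. The three theorems are proved in Sections \ref{sec:trans}, \ref{sec:comm} and \ref{sec:ps} respectively.

\section{Preliminaries}\label{sec:pre}
We fix $b>0$ with $b^2\notin\Q$ and put $q^z=\ee^{\pi\ii b^2z}$. Inner products are linear in the first variable.

\subsection{The quantum group and its Langlands dual}
Let $(a_{ij})$ be a generalized Cartan matrix, with $d_ia_{ij}=d_ja_{ji}$ and $d_i\in\Q_{>0}$. Put $\beta_i=b_i^2=d_ib^2$ and $q_i^z=\ee^{\pi\ii\beta_iz}$. The algebra $\cU_q(\g_\R)$ has \emph{generators} $e_i,f_i,K_i^{\pm1}$. The $K_i$ commute,
\begin{gather}
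K_ie_j=q_i^{a_{ij}}e_jK_i,\qquad K_if_j=q_i^{-a_{ij}}f_jK_i,\notag\\
[e_i,f_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^{-1}-K_i),\label{ef}
\end{gather}
and the quantum Serre relations hold. Omitting the $f_i$ gives the Borel part. The Langlands dual $\cU_{\til q}({}^L\g_\R)$ is attached to the data $(a_{ji},1/\beta_i)$, and its objects carry a tilde. For a generator $x$ of index $i$ we write $\beta_x=\beta_i$ and $q_x=q_i$.

To two generators $x,y$ we attach a set $N(x,y)$ of integers of one parity:
\begin{gather*}
N(e_i,e_j)=N(f_i,f_j)=\{a_{ij},a_{ij}+2,\dots,-a_{ij}\}\quad(i\ne j),\\
N(e_i,f_i)=N(f_i,e_i)=\{-2,0,2\}.
\end{gather*}
In all other cases $yx=q_x^nxy$ for an integer $n$, and $N(x,y)=\{n\}$. If $L_x,R_x$ denote left and right multiplication, then
\begin{equation}\label{serre}
\prod_{n\in N(x,y)}(R_x-q_x^nL_x)\,y=0 .
\end{equation}
These identities contain all the defining relations except \eqref{ef} with $i=j$. From $\beta_ia_{ij}=\beta_ja_{ji}$ we get
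\begin{equation}\label{recip}
\til N(x,y)=-N(y,x),\qquad \beta_x\conv N(x,y)=\beta_y\conv\til N(x,y).
\end{equation}

\subsection{Quantum dilogarithm}
Let $\Phi_b(s)=g_b(\ee^{2\pi bs})$ be Faddeev's quantum dilogarithm \cite{BT,FG}. It is meromorphic and unimodular on $\R$, and satisfies
\[\Phi_b=\Phi_{1/b},\qquad \Phi_b(s-\ii b/2)=(1+\ee^{2\pi bs})\Phi_b(s+\ii b/2).\]
A strip $|\mathrm{Im}\,s|\le\rho$ contains finitely many zeros and poles, and none if $2\rho<b+b^{-1}$. At infinity in this strip $\Phi_b^{\pm1}=O(\ee^{2\pi\rho|s|})$.

The maps $b\mapsto\Phi_b^{\pm1}\in L^\infty(\R)$ are real analytic. Indeed, for complex $b$ near a positive number, the defining integral of $\log\Phi_b(s)$ is holomorphic in $b$ and uniformly bounded for $s\le0$. For $s\ge0$ one uses $\Phi_b(s)\Phi_b(-s)=\Phi_b(0)^2\ee^{\pi\ii s^2}$.

\subsection{Seeds and mutations}
This material is not used in the proofs of Theorems \ref{A} and \ref{B}. A \emph{seed} consists of a finite-dimensional $\Q$-vector space $L$ with a skew form $\{\,,\}$, linearly independent vectors $\eps_k$, and numbers $\delta_k\in\Q_{>0}$ with $\{\eps_l,\eps_k\}\in\delta_k\Z$. The $\eps_k$ are the mutable vertices. The quantum torus $\cT$ is spanned by the monomials $X^v$ with $\{v,\eps_k\}\in\delta_k\Z$ for all $k$, where $X^vX^w=q^{\{v,w\}}X^{v+w}$.

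We fix an irreducible representation, on a Hilbert space $\cH$, of the Weyl form of the relations $[\hat v,\hat w]=\frac{\ii}{2\pi}\{v,w\}$. We let $X^v$ act as $\exp(2\pi b\hat v)$.

The mutation at $k$ with sign $\pm$ replaces $\eps_k$ by $-\eps_k$, and $\eps_l$ by $\eps_l+\max(0,\pm\{\eps_l,\eps_k\}/\delta_k)\eps_k$ for $l\neq k$. The expression of $y$ in the new seed is $gyg^{-1}$, where
\begin{equation}\label{mut}
g=\Phi_{b\sqrt{\delta_k}}\big(\pm\hat\eps_k/\sqrt{\delta_k}\big)^{\pm1}.
\end{equation}
This conjugation is computed from the difference equation, and makes sense for formal $q$. The two signs give isomorphic results. A monomial $X^v$ is \emph{standard} if all $\{v,\eps_k\}\ge0$. By the quantum Laurent phenomenon \cite{BZ,GS}, a standard monomial is \emph{universally Laurent}: its expression in every mutated seed lies in $\cT$.

The dual seed has vectors $\eps_k/\delta_k$, multipliers $1/\delta_k$ and parameter $1/b$. Its torus $\til\cT$ is spanned by the $\til X^v=\exp(2\pi\hat v/b)$ with all $\{v,\eps_k\}\in\Z$. Its mutations are given by the same unitaries \eqref{mut}.

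Fix a norm on $L\otimes\R$. Let $\cH_R$ be the Fr\'echet space of vectors lying in $\dom\ee^{\hat v}$ for all $|v|<R$, and let $\cW=\bigcap_R\cH_R$. We use three standard facts on analytic vectors: $\cW$ is dense in each $\cH_R$; it is a core for each $X^v$; and the set of $v$ for which a given vector lies in $\dom\ee^{\hat v}$ is convex.

\begin{Lem}\label{mult}
Given $R$ and $w$, there is $\rho$ with the following property. If $h$ is holomorphic and $O(\ee^{c|s|})$ on $|\mathrm{Im}\,s|\le\rho$, then $h(\hat w)$ maps $\cH_{R+c|w|}$ continuously to $\cH_R$, and
\[\ee^{\hat v}h(\hat w)=h\big(\hat w+\tfrac{\ii}{2\pi}\{v,w\}\big)\ee^{\hat v}\qquad(|v|<R).\]
\end{Lem}
\begin{proof}
For imaginary $v$ this is the Weyl relation. On $\cH_{R+c|w|}$ the right side continues holomorphically to $|\mathrm{Re}\,v|<R$, once the strip contains the shifts involved.
\end{proof}

\section{Integrable positive representations}\label{sec:int}
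\subsection{Definition and smooth vectors}
\begin{Def}
A \emph{positive representation} $\cP$ is a family of injective positive self-adjoint operators $e_i,f_i,K_i$ on a Hilbert space $\cH$, such that the common domain $S=\cP^\infty$ of all words in the generators is dense, and the defining relations hold on $S$. It is \emph{irreducible} if the unitaries $x^{\ii t}$ generate $B(\cH)$ as a von Neumann algebra.
\end{Def}

The seminorms $\|u\xi\|$, with $u$ a word, make $S$ a Fr\'echet space. A \emph{Gaussian} is a linear combination of functions $\ee^{-as^2+cs}$ with $a>0$ and $c\in\C$. We write $\varphi[x]=\varphi(\log x)$, and we let $S_x$ be the span of the spaces $\varphi[x]S$ with $\varphi$ Gaussian. This space is dense and stable under all $x^z$, so it is a core for every real power of $x$. We call $\cP$ \emph{regular} if, for every generator $x$, we have $S_x\subset S$ and $z\mapsto x^z\xi$ is an entire $S$-valued function for $\xi\in S_x$.

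For generators $x,y$ let $m=|N(x,y)|-1$. The numbers $q_x^n$ are distinct, so there are unique functions
\[c_k(z)=\sum_{n\in N(x,y)}c_{kn}\,q_x^{nz}\qquad\text{with}\quad c_k(l)=\delta_{kl}\quad(0\le k,l\le m).\]
By \eqref{serre}, for every integer $z\ge m$,
\begin{equation}\label{I}
y\,x^z\xi=\sum_{k=0}^mc_k(z)\,x^{z-k}\,y\,x^k\xi\qquad(\xi\in S).
\end{equation}

\begin{Def}\label{defint}
$\cP$ is \emph{integrable} if, for all generators $x,y$, we have $x^zS\subset\dom y$ and \eqref{I} holds whenever $\mathrm{Re}\,z\ge m$ or $z=1/\beta_x$.
\end{Def}

At $z=1/\beta_x$ only the term $k=0$ is present, and \eqref{I} reads
\begin{equation}\label{sign}
y\til x=(-1)^n\,\til xy,\qquad n\in N(x,y).
\end{equation}
In the range $0<b<1$ of \cite{Ip2} this case follows from the other one (Remark \ref{small}).

For an operator $T$ defined on $S_x$ and $\xi,\eta\in S_x$ we put
\[F_T(z)=\<Tx^z\xi,\;x^{-\bar z}\eta\>.\]

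\begin{Lem}\label{crit}
For a Gaussian $\varphi$ let $\varphi_k(s)=\ee^{-ks}\sum_nc_{kn}\varphi(s+\pi\ii\beta_xn)$. Then \eqref{I} holds for all $\mathrm{Re}\,z\ge m$ if and only if
\begin{equation}\label{G}
y\,\varphi[x]\xi=\sum_k\varphi_k[x]\,y\,x^k\xi\qquad(\xi\in S,\ \varphi\text{ Gaussian}).
\end{equation}
This is the case if $S_x\subset S$ and each $F_y$ is a linear combination of the functions $q_x^{nz}$, $n\in N(x,y)$. Neither statement uses the defining relations.
\end{Lem}
\begin{proof}
Write $\varphi(s)$ as an integral of $\ee^{zs}$ over $\mathrm{Re}\,z=m$ with Gaussian weight. Since $y$ is closed, \eqref{I} integrates to \eqref{G}. Conversely, take $\varphi(s)=\ee^{zs-as^2}$ and let $a\to0$.

Under the last hypothesis, $F_y(z)=\sum_kc_k(z)F_y(k)$. Replacing $\eta$ by $x^{\bar z}\eta$ and integrating, we get
\begin{equation}\label{weak}
\<\varphi[x]\xi,y\eta\>=\sum_k\<\xi,\;x^ky\,\varphi_k[x]^*\eta\>
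\end{equation}
for $\xi,\eta\in S_x$. Both sides are continuous in $\xi\in\cH$. Hence \eqref{weak} holds for $\xi\in S$, which gives \eqref{G}.
\end{proof}

\begin{Lem}\label{growth}
Suppose that \eqref{G} holds for all $x,y$. Then $\cP$ is regular, and the following hold for every continuous seminorm $p$ on $S$.
\begin{itemize}
\item[(a)] There is $C$ such that $p(x^z\xi)=O(\ee^{C|\mathrm{Im}\,z|})$ on vertical strips, for each $\xi\in S_x$. Moreover $\|y^rx^z\xi\|=O\big(\max_{n\in N(x,y)}|q_x^{nz}|^r\big)$ there, for each integer $r\ge1$.
\item[(b)] If $R$ is large and $x^RS\subset S$, then $x^RS$ lies in the $p$-closure of $S_x$.
\item[(c)] All $K_i^z$ preserve $S$, and $K_i$ satisfies the Weyl relations with each generator.
\end{itemize}
\end{Lem}
\begin{proof}
By \eqref{G} the generators preserve $S_x$, so $S_x\subset S$. By iteration, for a word $u$ the operator $u\,\varphi[x]$ is a fixed linear combination of terms
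\[\big(\ee^{-ks}\varphi(s+\pi\ii\beta_xn)\big)[x]\;u',\]
with $u'$ a word. For $u=y^r$, each $n$ is a sum of $r$ elements of $N(x,y)$. Replacing $\varphi$ by $\ee^{zs}\varphi$ gives regularity and (a). Taking $\varphi=\ee^{Rs-as^2}$, with $R$ larger than all the $k$ that occur, and letting $a\to0$ gives (b). For $x=K_i^{\pm1}$ we have $m=0$, so $yK_i^z=q_i^{nz}K_i^zy$ on $S$ for all $z$. Since $S$ is a core for $y$, (c) follows.
\end{proof}

\begin{Rem}\label{small}
Suppose that $\beta_i<1$ and $\beta_i|a_{ij}|<1$ for $i\ne j$, as in \cite{Ip2}. Then $1/\beta_x\ge m$ unless $\{x,y\}=\{e_i,f_i\}$. In that case $yx^2=x(yx+\kappa)$, with $\kappa$ a combination of $K_i^{\pm1}$. Paired with $S$, both sides of \eqref{I} are therefore holomorphic for $\mathrm{Re}\,z>1$. As $S$ is a core for $y$, \eqref{sign} follows from the case $\mathrm{Re}\,z\ge m$.
\end{Rem}

\subsection{Representations of cluster type}
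A \emph{cluster realization} assigns to the generators elements of $\cT$ satisfying the defining relations for formal $q$. We require that each generator $x$ of index $i$ is, in some mutated seed $\sigma$, a standard monomial $X^v$ with all $\{v,\eps_k\}\in d_i\Z$.

Let $V_\sigma=g_1^{-1}\cdots g_r^{-1}$, where $g_1,\dots,g_r$ are the unitaries \eqref{mut} along the path to $\sigma$. We let $x$ act by the positive self-adjoint operator $V_\sigma X^vV_\sigma^*$. Then $\til x=V_\sigma\til X^{v/d_i}V_\sigma^*$ comes from a standard monomial of the dual seed. Examples are given in \cite{Ip5,GS,Ip6,IM}.

\begin{Prop}\label{cluster}
A cluster realization defines an integrable positive representation. We have $\cW\subset S$, and on $\cW$ the generators and dual generators act by their Laurent polynomials.
\end{Prop}
\begin{proof}
We use weak intertwining identities, in the spirit of \cite{FG}. Write $u_\sigma$ for the expression of a universally Laurent element $u$ in the seed $\sigma$, and $*$ for the antilinear anti-involution fixing the $X^v$. We claim that for all seeds $\sigma,\tau$ and $w,w'\in\cW$,
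\begin{align}
\<V_\sigma u_\sigma w,V_\tau w'\>&=\<V_\sigma w,V_\tau u_\tau^*w'\>,\label{w1}\\
\<\varphi[x]V_\sigma w,V_\tau y_\tau w'\>&=\sum_k\<\varphi_k[x]V_\sigma(yx^k)_\sigma w,V_\tau w'\>.\label{w2}
\end{align}
Let $b$ vary, with the operators $\hat v$ fixed. After clearing the denominators of the $c_{kn}$, all terms are real analytic in $b$. So we may assume that $b$ is small.

The finitely many dilogarithms involved then have no zeros or poles in a strip as wide as we like. By Lemma \ref{mult}, each of the finitely many operators $V_\tau^*V_\sigma$ that we need maps $\cW$ into a prescribed $\cH_R$ and intertwines $u_\sigma$ with $u_\tau$. This gives \eqref{w1}. For \eqref{w2}, move both vectors to a seed in which $x=X^v$. By \eqref{serre} for formal $q$, every monomial $X^{v'}$ of $y$ in that seed has
\begin{equation}\label{freq}
2\{v',v\}/d_i\in N(x,y).
\end{equation}
Lemma \ref{mult} now gives \eqref{w2} monomial by monomial.

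By \eqref{w1}, the universally Laurent elements act on $D=\sum_\sigma V_\sigma\cW$, compatibly with $*$. This space contains a core for each generator, so $D\subset S$ and the two actions of a generator on $D$ agree. The defining relations pass from $D$ to $S$ by taking adjoints.

By \eqref{w2}, \eqref{G} holds for $\xi\in D$. Hence $\varphi[x]D\subset S$, and \eqref{weak} holds for $\xi,\eta\in D$. It extends by continuity to $\xi\in S$. Since $D$ is a core for $y$, we obtain \eqref{G}.

Finally, \eqref{w1} for the dual seed shows that $\til x$ preserves $D$. By \eqref{freq}, \eqref{sign} holds on one of the dense spaces $V_\sigma\cW$, hence on $D$ by taking adjoints. For $\xi\in S$ and $\eta\in D$ we get $\<\til x\xi,y\eta\>=(-1)^n\<\til xy\xi,\eta\>$. This is \eqref{sign} on $S$.
\end{proof}

\section{Transcendental relations}\label{sec:trans}
Let $\cP$ be integrable. We prove Theorem \ref{A} through three lemmas.

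\begin{Lem}\label{same}
The common domain $\til S$ of all words in the dual generators is $S$.
\end{Lem}
\begin{proof}
By \eqref{sign} and induction on the length of a word, $\til xS\subset S$. Thus $S\subset\til S$. Conversely, $\til S\subset\dom x$, since $x$ is dominated by a power of $\til x$. For $\xi\in\til S$ and $\eta\in S$, \eqref{sign} gives $\<x\xi,\til y\eta\>=\pm\<x\til y\xi,\eta\>$. As $S$ is a core for $\til y$, this means $\til yx\xi=\pm x\til y\xi$. The same induction gives $x\til S\subset\til S$, so $\til S\subset S$.
\end{proof}

\begin{Lem}\label{key}
For $\xi,\eta\in S_x$, the function $F_{\til y}(z)$ is a linear combination of the functions $\ee^{\pi\ii nz}$ with $n\in\til N(x,y)$.
\end{Lem}
\begin{proof}
The function is entire by regularity. Applying \eqref{sign} to the pair $(y,x)$ gives $F_{\til y}(z+1)=\pm F_{\til y}(z)$. Hence
\[F_{\til y}(z)=\sum_na_n\ee^{\pi\ii nz},\]
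where $n$ runs over the integers with the parity of $\til N(x,y)=-N(y,x)$.

Choose an integer $r>1/\beta_y$ and put $\theta=1/(r\beta_y)$. H\"older's inequality for the spectral measure of $y$ gives $\|\til y\zeta\|\le\|y^r\zeta\|^{\theta}\|\zeta\|^{1-\theta}$. With Lemma \ref{growth}(a) we obtain, for $0\le\mathrm{Re}\,z\le1$,
\[|F_{\til y}(z)|\le C\max_{n\in N(x,y)}\exp\Big(-\pi\frac{\beta_x}{\beta_y}\,n\,\mathrm{Im}\,z\Big).\]
Compute $a_n$ on a horizontal line and let $\mathrm{Im}\,z\to\pm\infty$. We find $a_n=0$ unless $n\in(\beta_x/\beta_y)\conv N(x,y)$. By \eqref{recip} this interval is $\conv\til N(x,y)$.
\end{proof}

\begin{Lem}\label{dualef}
On $S$ we have $[\til e_i,\til f_i]=(\til q_i-\til q_i^{\,-1})(\til K_i^{-1}-\til K_i)$.
\end{Lem}
\begin{proof}
We drop the index $i$ and take $x=e$. By Lemma \ref{growth}(c), there are positive self-adjoint operators $A_\pm$ with
\[A_\pm^z=q^{\mp z^2}e^{-z}K^{\pm z}\]
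for imaginary $z$. On $S_e$ this formula holds for all $z$. Since $S_e$ is stable under these operators, it is a core for $A_\pm$. On $S_e$ we have
\begin{equation}\label{conj}
e^{-z}fe^z=f+(q^{2z}-1)A_++(q^{-2z}-1)A_- .
\end{equation}
Indeed, both sides are combinations of $1,q^{\pm2z}$ by \eqref{I}, and they agree at $z=0,1,2$ by \eqref{ef}.

Let $f_t=\ee^{-2\pi\beta t}\,e^{\ii t}fe^{-\ii t}$. By \eqref{conj}, as $t\to+\infty$ we have $f_t^r\xi\to A_+^r\xi$ for all $\xi\in S_e$ and all integers $r\ge1$. The case $r=1$ gives $f_t\to A_+$ in the strong resolvent sense. Since $\|f_t^r\xi\|$ stays bounded for $r>1/\beta$, it follows that $f_t^{1/\beta}\xi\to A_+^{1/\beta}\xi$.

By Lemma \ref{key}, $F_{\til f}(z)=a_2\ee^{2\pi\ii z}+a_0+a_{-2}\ee^{-2\pi\ii z}$. Therefore
\[a_2=\lim_{t\to+\infty}\ee^{-2\pi t}F_{\til f}(-\ii t)=\<A_+^{1/\beta}\xi,\eta\>=\til q^{\,-1}\<\til e^{\,-1}\til K\xi,\eta\>.\]
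In the same way $a_{-2}=\til q\,\<\til e^{\,-1}\til K^{-1}\xi,\eta\>$. Evaluating $F_{\til f}(1/\beta)-F_{\til f}(0)$ gives
\[\til f\til e-\til e\til f=(\til q-\til q^{\,-1})(\til K-\til K^{-1})\]
on the dense space $S_e$. Taking adjoints extends this to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $z=w/\beta_x$ in Lemma \ref{key}. It says that $\<\til y\til x^w\xi,\til x^{-\bar w}\eta\>$ is a combination of the $\til q_x^{\,nw}$ with $n\in\til N(x,y)$. By Lemmas \ref{same} and \ref{crit}, the dual of \eqref{I} holds for $\mathrm{Re}\,w\ge\til m$. The value $w=\til m+1$ is the dual of \eqref{serre}, and Lemma \ref{dualef} supplies the remaining relation. The dual of \eqref{sign} is \eqref{sign} for the pair $(y,x)$. This proves the direct statement.

Conversely, let $\cP$ be regular, with $y\til x=\pm\til xy$ on $S$. Then $F_y$ is entire with period $2/\beta_x$, so it has a Fourier expansion in the functions $q_x^{nz}$, $n\in\Z$. By \eqref{serre} it is killed by $\prod_{n\in N(x,y)}(\tau-q_x^n)$, where $\tau$ is the shift $z\mapsto z+1$. As $q_x$ is not a root of unity, only the $n\in N(x,y)$ occur. This fixes the sign, and Lemma \ref{crit} gives integrability.

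For the Borel part, omit the $f_i$ and Lemma \ref{dualef}.
\end{proof}

\section{Modified quantum group and its commutant}\label{sec:comm}
From now on $\g$ is simple, of rank $n$, with $N$ positive roots.

\subsection{Modified quantum groups}
Give the real span of the roots the inner product $(\alpha_i,\alpha_j)=\beta_ia_{ij}$. The coroots $\alpha_i^\vee=\alpha_i/\beta_i$ are then the simple roots of the dual. Let $Q\subset\Lambda$ be the root and weight lattices, and $Q^\vee\subset\Lambda^\vee$ those of the dual. Put $K_\mu=\prod K_i^{\mu_i}$ for $\mu=\sum\mu_i\alpha_i$, so that $\til K_i=K_{\alpha_i^\vee}$. An element $y$ has \emph{weight} $\nu$ if $K_\mu y=\ee^{\pi\ii(\mu,\nu)}yK_\mu$.

Let $U$ be the quantum group with generators $e_i,f_i$ and $K_\mu$, $\mu\in\Lambda$. Define
\[\bU=\<e_i,\ f_iK_i,\ K_{2\mu}\ (\mu\in\Lambda)\>,\qquad
\til\bU=\<\til e_i\til K_i^{-1},\ \til f_i,\ K_{2\mu}\ (\mu\in\Lambda^\vee)\>.\]
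The adjoint forms $\bU^{ad},\til\bU^{ad}$ use $Q,Q^\vee$ in place of $\Lambda,\Lambda^\vee$. By \eqref{sign}, $\bU$ and $\til\bU$ commute on $S$. Passing to the dual representation and applying $e_i\leftrightarrow f_i$, $K_i\mapsto K_i^{-1}$ exchanges them. So by Theorem \ref{A} their roles are symmetric. The modification in \cite{Ip2} differs from ours by a twist (Remark \ref{twist}).

On a $U$-bimodule we have the adjoint action
\begin{gather*}
\ad(e_i)y=e_iy-K_iyK_i^{-1}e_i,\qquad \ad(f_i)y=(f_iy-yf_i)K_i,\\
\ad(K_\mu)y=K_\mu yK_{-\mu}.
\end{gather*}
On a weight vector, $\ad(e_i)$ and $\ad(f_i)$ involve only multiplications by elements of $\bU$. All finite-dimensional modules below have weights in $\Lambda$.

We use the following standard facts, valid when $q$ is not a root of unity \cite{JL,VY}.
\begin{itemize}
\item The locally finite part of $U$ is the subalgebra $\cO=\bigoplus\ad(U)K_{-2\mu}$, with $\mu\in\Lambda$ dominant. As a module it is the quantized function algebra. It lies in $\bU$, and every element of $\bU$ lies in some $\cO K_{2\mu}$.
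\item For $t\in\Hom(\Lambda,\C^\times)$, let $M_t$ be a Verma module on whose highest weight vector $K_{2\mu}$ acts by $t(\mu)\ee^{-2\pi\ii(\mu,\rho)}$, with $\rho$ the Weyl vector. Its central character $\chi_t$ determines, and is determined by, the Weyl group orbit $Wt$.
\end{itemize}

\begin{Def}\label{defpos}
The character $\chi=\chi_t$ is \emph{positive} if $t(\alpha)>0$ for all roots $\alpha$. We write $\bU_\chi$ for the image of $\bU$ in $U/U\ker\chi$.
\end{Def}

\subsection{Harish-Chandra bimodules}
\begin{Lem}\label{finite}
Let $y$ be an element of weight $\nu\in\Lambda$ in a $U$-bimodule, and put $\nu_i=(\nu,\alpha_i^\vee)$. Suppose that for some $r$ and all $i$,
\[\prod_{|k|\le r}(L_{e_i}-q_i^{\nu_i+2k}R_{e_i})\,y=0=\prod_{|k|\le r}(L_{f_i}-q_i^{2k}R_{f_i})\,y.\]
Then $\ad(U)(yK_{-2r\rho})$ is finite-dimensional.
\end{Lem}
\begin{proof}
Let $y'=yK_{-2r\rho}$. By induction on $l$,
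\begin{align*}
\ad(e_i)^ly'&=\Big(\prod_{k=0}^{l-1}(L_{e_i}-q_i^{\nu_i+2(k-r)}R_{e_i})\,y\Big)K_{-2r\rho},\\
\ad(f_i)^ly'&=\Big(\prod_{k=0}^{l-1}(L_{f_i}-q_i^{2(r-k)}R_{f_i})\,y\Big)K_{-2r\rho}K_i^l.
\end{align*}
Both vanish for $l=2r+1$. Thus $y'$ generates a module on which all $e_i,f_i$ are locally nilpotent. In finite type such a cyclic weight module is finite-dimensional.
\end{proof}

The next proof follows the method of Bernstein and Gelfand \cite{BG}.

\begin{Prop}\label{HC}
Let $\chi$ be positive.
\begin{itemize}
\item[(a)] Let $B$ be a $U$-bimodule on which the center acts by $\chi$ on both sides, and let $V\subset B$ be a finite-dimensional $\ad$-submodule. Then the right $\cO$-module $V\cO$ is generated by its elements that commute with $U$.
\item[(b)] The algebra $\bU_\chi$ is simple.
\item[(c)] The words of length at most $R$ in the generators of $\bU_\chi$ span a space of dimension at least $cR^{2N}$, with $c>0$.
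\end{itemize}
\end{Prop}
\begin{proof}
Write $\chi=\chi_t$ with all $t(\alpha_i)\ge1$, and let $M=M_t$. The character $t/|t|$ is trivial on $Q$, hence $W$-invariant. So the stabilizer $W_t$ is generated by the $s_i$ with $t(\alpha_i)=1$.

Shifting the highest weight by $\nu\in\Lambda\setminus\{0\}$ changes $t/|t|$, because $b^2\notin\Q$. It therefore changes the central character. Consequently $M$ is simple. Also, by its Verma flag, the summand of $V\otimes M$ with generalized central character $\chi$ is a direct sum of copies of $M$.

Let $\cO_\chi=\cO/\cO\ker\chi$. We claim that for every finite-dimensional $V$ the map
\begin{equation}\label{kostant}
\Hom_U(V,\cO_\chi)\longrightarrow\Hom_U(V\otimes M,M)\cong V^*[0]
\end{equation}
is bijective, where $V^*[0]$ is the zero weight space.

Evaluation on the highest weight vectors of the $M_{t'}$ sends $\Hom_U(V,\cO)$ to regular functions $h(t')$ with values in $V^*[0]$. For the quantized function algebra this is restriction to the torus. By Balagovi\'c's theorem \cite{Ba} it is injective, and its image consists of the $h$ satisfying two conditions (up to the convention $t'\leftrightarrow t'^{-1}$).
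\begin{itemize}
\item Each $e_i^rh$ is divisible by $\prod_{k=1}^r(1-q_i^{2k}t'(\alpha_i))$.
\item The function $h$ is invariant under the dynamical action of $W$, that is, $h(s_it')=A_i(t')h(t')$. On the zero weight vector of a $(2r+1)$-dimensional simple module for the $i$-th $\mathfrak{sl}_2$, the operator $A_i(t')$ is
\[\prod_{k=1}^r\frac{q_i^{2k}-t'(\alpha_i)}{q_i^{2k}t'(\alpha_i)-1}.\]
\end{itemize}
Near the orbit $Wt$ the first condition is vacuous, and the $A_i$ are regular and invertible. So the completion of $\Hom_U(V,\cO)$ at $\chi$ consists of the $W_t$-invariant formal functions at $t$ with values in $V^*[0]$.

When $t(\alpha_i)=1$ we have $A_i(t)=1$. Averaging a basis of $V^*[0]$ over $W_t$ therefore gives invariant functions whose values at $t$ form that same basis. They are a basis of all formal functions, hence a basis of the invariant ones over the completed center. This proves the claim.

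(a) Make $V\otimes\cO_\chi$ a right $\cO_\chi$-module with the diagonal $\ad$-action. Applying \eqref{kostant} to $V'^*\otimes V$ shows that the equivariant module maps $V\otimes\cO_\chi\to V'\otimes\cO_\chi$ correspond bijectively to the $U$-maps $V\otimes M\to V'\otimes M$.

The center acts on $V\otimes\cO_\chi$ by left multiplication through the coproduct, and this corresponds to its action on $V\otimes M$. Hence the summand of $V\otimes\cO_\chi$ with generalized character $\chi$ is a direct sum of copies of $\cO_\chi$, and is generated by invariants. The multiplication map $V\otimes\cO_\chi\to V\cO$ is onto and intertwines the left actions of the center. It therefore kills the other summands, and (a) follows.

(b) A nonzero ideal is spanned by weight vectors, so it is $\ad$-stable. It contains a nonzero finite-dimensional submodule of the image of $\cO$, and by (a) a nonzero invariant of that image. By complete reducibility this invariant comes from the center, so it is a scalar.

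(c) By the PBW theorem it suffices to show that $u=\sum_au_a^-u_a^+$ acts nontrivially on $M$. Here the $u_a^+$ are linearly independent homogeneous polynomials in the $e_i$, and the $u_a^-$ are nonzero polynomials in the $f_iK_i$. Choose $u_{a_0}^+$ of minimal weight $\nu$. Since $M$ is simple, some vector of depth $\nu$ is sent to the highest weight vector $m_0$ by $u_{a_0}^+$, and to zero by the other $u_a^+$. Its image under $u$ is $u_{a_0}^-m_0\ne0$.
\end{proof}

\subsection{The commutant}
Let $\cP$ be integrable. The first part of the next proof is the gliding hump argument of automatic continuity theory \cite{Si}.

\begin{Lem}\label{cont}
A linear map $T:S\to S$ commuting with all $\til K_i^2$ is continuous. It is a finite sum of operators with weights in $\Lambda$, each a linear combination of the operators $K_\mu TK_{-\mu}$.
\end{Lem}
\begin{proof}
Fix $i$. By the Stone--von Neumann theorem we may take $\cH=L^2(\R;\cH')$, with $K_i=\ee^s$ and $e_i$ an imaginary shift. Vectors of $S$ then extend holomorphically to a horizontal strip, and evaluation at an interior point is continuous on $S$. Fix a compact horizontal segment inside the strip.

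Suppose that $\xi\mapsto(T\xi)(s_k)$ is discontinuous for distinct points $s_1,s_2,\dots$ of the segment. Put $D_k=\til K_i^2-\ee^{2s_k/\beta_i}$, so that $(TD_k\xi)(s_k)=0$ for all $\xi$. Fix an invariant metric on $S$. Choose $\xi_k$ inductively so that its image under each subproduct of $D_1\cdots D_{k-1}$ is within $2^{-k}$ of $0$, while
\[\Big\|\Big(T\sum_{l\le k}D_1\cdots D_{l-1}\xi_l\Big)(s_k)\Big\|>k.\]
This is possible because the last summand contributes a nonzero multiple of $(T\xi_k)(s_k)$. The series $\xi=\sum_lD_1\cdots D_{l-1}\xi_l$ converges, and its tail after the $k$-th term lies in $D_kS$. So $\|(T\xi)(s_k)\|>k$ for all $k$, which is impossible.

Thus $\xi\mapsto(T\xi)(s)$ is continuous for all but finitely many $s$ in the segment. By the identity theorem $T$ has closed graph, so it is continuous.

The function $\mu\mapsto\<K_\mu TK_{-\mu}\xi,\eta\>$ is entire and $2Q^\vee$-periodic. By continuity and Lemma \ref{growth}(c) it is $O(\ee^{C|\mathrm{Im}\,\mu|})$, with $C$ independent of $\xi,\eta\in S$. It is therefore a combination of a fixed finite set of exponentials $\ee^{\pi\ii(\mu,\nu)}$, $\nu\in\Lambda$. Interpolation in $\mu$ gives the weight components.
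\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By symmetry we may assume that the center of $U$ acts by a positive character $\chi$, and compute the commutant $\mathcal C$ of $\til\bU^{ad}$. By Lemma \ref{cont} it suffices to consider a continuous $T\in\mathcal C$ of weight $\nu\in\Lambda$. Then $T$ commutes with $\til f_i$, and $T\til e_i=(-1)^{\nu_i}\til e_iT$.

Let $x=e_i$. The function $F_T$ is entire, with $F_T(z+1/\beta_i)=(-1)^{\nu_i}F_T(z)$. By Lemma \ref{growth}(a) it is a combination of the $q_i^{kz}$ with $k\equiv\nu_i\pmod 2$ and $|k|\le r$, where $r$ does not depend on $\xi,\eta$. Taking the product over these $k$, we see that
\[T'=\prod_k(R_x-q_i^kL_x)\,T\]
vanishes on $S_x$. By Lemma \ref{growth}(b), $T'\til x^{\,l}=0$ for a large integer $l$. But $T'$ commutes up to sign with the injective operator $\til x$, so $T'=0$. The same argument applies to $x=f_i$, with $k$ even.

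By Lemma \ref{finite}, $V=\ad(U)(TK_{-2r\rho})$ is finite-dimensional for large $r$. Moreover $V\cO\subset\mathcal C$. An element of $\mathcal C$ commuting with $U$ has weight zero, so it lies in $\cZ(\cP)$. Proposition \ref{HC}(a) now gives $T\in\cZ(\cP)\bU$. The algebra $\bU_\chi$ is simple of countable dimension, so its center is $\C$. Hence the map $\bU_\chi\otimes\cZ(\cP)\to\mathcal C$ is also injective.

Suppose finally that $\cP$ is irreducible. If $T$ has an adjoint on $S$, so do its weight components and all elements of $V\cO$. It remains to see that any $T\in\cZ(\cP)$ with an adjoint is a scalar. For every generator $x$, the function $F_T$ has the periods $1$ and $1/\beta_x$, so it is constant. Thus $T$ and its adjoint commute with each $\varphi[x]$ on $S_x$, and hence on $S$. The $\varphi[x]$ generate $B(\cH)$, so the closure of $T$ is a scalar.
\end{proof}

\begin{Rem}\label{twist}
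In \cite{Ip2} the modified generators are multiples of $e_iK_i^{n_i}$, $f_iK_i^{n_i-1}$ and $K_i^{\pm2}$, where $n_i\in\{0,1\}$ alternates along the Dynkin diagram. For $\nu\in\Lambda^\vee$ define $\nu'\in\Lambda^\vee$ by $(\nu',\alpha_i)=n_i(\nu,\alpha_i)$. An operator $T$ of weight $\nu$ commutes with $\bU^{ad}$ exactly when $TK_{\nu'}$ commutes with these generators. This twist carries $\til\bU$ to the simply-connected modified dual of \cite{Ip2}. By Lemma \ref{cont}, our theorems therefore hold in that convention too.
\end{Rem}

\begin{Ex}\label{ex}
Consider the representation of $\cU_q(\mathfrak{sl}(2,\R))$ with zero Casimir \cite{IM}. Let $L=\Q\kappa\oplus\Q v$ with $\{\kappa,v\}=1$, $\eps=-2\kappa$ and $\delta=2$. Put
\[K=X^\kappa,\qquad e=X^v,\qquad f=X^{\kappa-v}+X^{-\kappa-v}.\]
One mutation turns $f$ into a standard monomial, so this is integrable by Proposition \ref{cluster}. It is irreducible, since $K$ and $e$ already generate $B(\cH)$.

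The operator $\til e^{\,1/2}=\til X^{v/2}$ is a standard monomial of the dual seed. As at the end of the proof of Proposition \ref{cluster}, it preserves $S$, commutes with $e$, and anticommutes with $K$ and $f$. So it commutes with $\bU^{ad}$. Its weight $\alpha^\vee/2$ is not in $Q^\vee$, so it does not lie in $\til\bU\,\cZ(\cP)$. Thus Theorem \ref{B} fails without the hypothesis on the central character.
\end{Ex}

\section{Commutant of the positive principal series}\label{sec:ps}
We use three known facts about $\cP_\lambda$. They are algebraic in $q$, and for $b>1$ we define $\cP_\lambda$ by the same cluster realization.
\begin{itemize}
\item[(F1)] $\cP_\lambda$ is given by a cluster realization whose skew form has rank $2N$, and its dual is the principal series of ${}^L\g$ for the dual seed \cite{Ip2,Ip5,GS}. The seed is that of the punctured disk with two marked points. Each of $e_i,f_i$ is, in some seed, a frozen variable with multiplier $d_i$. Each $K_i$ is a monomial commuting with all $X^{\eps_k}$.
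\item[(F2)] This seed has a reddening sequence, since its Donaldson--Thomas transformation is a cluster transformation \cite{GS}. That is, some sequence of mutations, with suitable signs \cite{Ke}, takes the vectors $\eps_k$ to the vectors $-\eps_k$, up to order.
\item[(F3)] There is a virtual lowest weight vector \cite[Section 5]{Ip4}: a delta function at a complex point, killed by all $f_i$, on which the $K_\mu$ act by scalars with $K_i\in-q_i\R_{>0}$.
\end{itemize}
By Proposition \ref{cluster}, $\cP_\lambda$ is integrable. We now regard $\cT$ and $\til\cT$ as algebras of operators on $\cW$. They are domains, with bases of monomials indexed modulo the kernel of the form. Let $A\subset\cT$ and $\til A\subset\til\cT$ be the images of $\bU$ and $\til\bU$. Every statement below also holds for the dual.

\subsection{The image in the quantum torus}
\begin{Lem}\label{big}
The center of $U$ acts on $S$ by a positive character $\chi$, and $A\cong\bU_\chi$. Every nonzero right ideal of $\cT$ meets $A$ nontrivially, and the commutant of $A$ in $\cT$ is $\C$.
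\end{Lem}
\begin{proof}
The lowest weight module generated by the vector in (F3) has central character $\chi_t$ with $t(\alpha_i)=q_i^{-2}K_i^2>0$. By Proposition \ref{HC}(b), $A$ maps onto $\bU_\chi$. Now $A$ is a domain of Gelfand--Kirillov dimension at most $2N$, so its proper quotients have dimension at most $2N-1$. By Proposition \ref{HC}(c), $A\cong\bU_\chi$. Hence the center acts by $\chi$ on $\cW$, and on $S$ by taking adjoints.

Let $0\ne a\in\cT$. Choose a lattice of rank $2N$ containing the exponents of $a$ and of $A$. Let $\cT_R$ be the span of its monomials in the ball of radius $R$. Then $\dim(A\cap\cT_R)\ge cR^{2N}$, while $a\cT\cap\cT_R$ has codimension $O(R^{2N-1})$ in $\cT_R$. So $a\cT\cap A\ne0$.

The same lower bound shows that, for any group order on the lattice, the leading exponents of elements of $A$ have rank $2N$. If $a$ commutes with $A$, its leading exponent is orthogonal to all of them, hence zero. Using the opposite order too, we see that $a$ is a scalar.
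\end{proof}

Let $\cT^0$ be the algebra generated by the $X^{\pm\eps_k}$. It is the same for all seeds, and it commutes with $\til\cT$. Choose a lattice $L_0$ of full rank in $L$, so divisible that every $\gamma\in L_0$ has two properties. First, $X^\gamma$ lies in $\cT$ and commutes with $\til A$. Second, $\{\gamma,v\}\in d_i\Z$ whenever $X^v$ is the standard monomial chosen for a generator of index $i$.

\begin{Lem}\label{inA}
If $\gamma\in L_0$ and $u\in X^\gamma\cT^0$ is universally Laurent, then $u\in A$.
\end{Lem}
\begin{proof}
In every seed the exponents of $u$ lie in $\gamma+\sum\Z\eps_k$. In a seed where a generator of index $i$ is a standard monomial, that generator therefore commutes with each monomial of $u$ up to an even power of $q_i$. So $u$ has a weight with all $\nu_i$ even, and Lemma \ref{finite} applies in the bimodule $\cT$. Proposition \ref{HC}(a) and Lemma \ref{big} give $u\in A$.
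\end{proof}

\subsection{Clearing denominators}
Call $a\in\cT^0$ \emph{admissible} if for every $R$ there is a nonzero $\til a\in\til\cT$ such that $\til a\cW$ lies in the closure of $a\cW$ in $\cH_R$. Such an $a$ is nonzero.

\begin{Lem}\label{adm}
Let $g$ be a mutation operator \eqref{mut}, and let $B$ be a nonzero rational function of $X^{\eps_k}$. If $a$ is admissible and $a'=Bgag^{-1}$ lies in $\cT^0$, then $a'$ is admissible.
\end{Lem}
\begin{proof}
Put $h=Bg$, a meromorphic function of $\hat\eps_k$. The functions $g^{\pm1},h^{\pm1}$ have finitely many poles in any strip. We can cancel these with a nonzero polynomial $P$ in $\til X^{\eps_k/\delta_k}$, after which Lemma \ref{mult} applies. Such a $P$ commutes with $\cT^0$.

Fix $R$, and let $E$ be the closure of $a'\cW$ in $\cH_R$. Then $a'\cH_{R'}\subset E$ for large $R'$. Choosing $P$ for a wide enough strip, we get
\[(hP)\,a\cW=a'\,(g^{-1}P)\cW\subset E.\]
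The map $hP:\cH_{R''}\to\cH_R$ is continuous for some $R''$. As $a$ is admissible, $(hP)\til a\cW\subset E$ for some $\til a\ne0$. By density, $(hP)\til a\,\cH_{R'''}\subset E$ for large $R'''$.

Choose a second polynomial $P'$ with $(h^{-1}P')\cW\subset\cH_{R'''}$, which also clears the denominators of $g\til ag^{-1}$. Since $B$ commutes formally with $\til\cT$,
\[(hP)\,\til a\,(h^{-1}P')=P\,(g\til ag^{-1})\,P'.\]
This is a nonzero element of $\til\cT$ mapping $\cW$ into $E$.
\end{proof}

\begin{Lem}\label{denom}
For every finite set $\Gamma\subset L_0$ there is an admissible $a\in A$ such that $X^\gamma a\in A$ for all $\gamma\in\Gamma$.
\end{Lem}
\begin{proof}
We may assume $0\in\Gamma$. Working formally, enlarge $L$ by a vector $v$ with $\{v,\eps_k\}=r\delta_k$ for all $k$. Take the integer $r>0$ so large that $X^{\gamma+v}$ is standard in the initial seed for all $\gamma\in\Gamma$.

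At the end of the sequence in (F2), say of length $l$, the monomial $X^{-v}$ is standard. Let $Y_0,\dots,Y_l=X^{-v}$ be its expressions in the successive seeds, so that $Y_{j-1}=g_j^{-1}Y_jg_j$. They are Laurent polynomials, and $a_j=X^vY_j$ lies in $\cT^0$. We have $a_l=1$ and
\[a_{j-1}=(X^vg_j^{-1}X^{-v})\,a_j\,g_j=B_j\,g_j^{-1}a_jg_j,\]
where $B_j$ is a nonzero rational function of the mutation variable, by the difference equation. These identities no longer involve $v$, so they hold in our operator realization. The proof of Lemma \ref{adm} applies equally to $g^{-1}$, and shows that $a=a_0$ is admissible.

Finally, $X^\gamma a$ is a scalar multiple of $X^{\gamma+v}Y_0$, a product of two universally Laurent elements. By Lemma \ref{inA} it lies in $A$.
\end{proof}

\subsection{Proof of Theorem \ref{Cthm}}
By Theorem \ref{B} and Lemma \ref{big}, it remains to show that every $T\in\cZ(\cP_\lambda)$ is a scalar. By Lemma \ref{cont}, $T$ is continuous.

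\emph{Step 1.} For $\gamma\in L_0$ and $\xi,\eta\in\cW$ put
\[\Theta(\xi,\eta)=\<TX^\gamma\xi,\eta\>-\<T\xi,X^\gamma\eta\>.\]
We show that $\Theta=0$. Take $a$ from Lemma \ref{denom} for $\Gamma=\{\gamma\}$. Since $T$ commutes with $a$ and with $X^\gamma a$, both terms of $\Theta(a\xi,\eta)$ equal $\<T\xi,a^*X^\gamma\eta\>$. So $\Theta(a\cW,\cW)=0$.

Each $\Theta(\cdot,\eta)$ is continuous for the topology of $\cH_R$, with $R$ independent of $\eta$. By admissibility, $\Theta(\til a\cW,\cW)=0$ for some nonzero $\til a\in\til\cT$. By the dual of Lemma \ref{big}, the right ideal
\[\{u\in\til A:\ \Theta(u\cW,\cW)=0\}\]
is nonzero. It is also a left ideal, because $\Theta(u\xi,\eta)=\Theta(\xi,u^*\eta)$ for $u\in\til A$. As $\til A$ is simple, $\Theta=0$.

\emph{Step 2.} By Step 1 and its dual, the entire function $\gamma\mapsto\<TX^{-\gamma}\xi,X^{\bar\gamma}\eta\>$ on $L\otimes\C$ is periodic under $L_0$ and under $b^{-2}\til L_0$. These lattices generate a dense subgroup of $L\otimes\R$, so the function is constant. Thus $T$ commutes on $\cW$ with all Weyl operators $\ee^{\ii\hat v}$.

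The orthogonal projection $\Pi$ onto a Gaussian vacuum vector $\Omega$ is a Gaussian average of Weyl operators, convergent on $\cW$. So $T$ commutes with $\Pi$, and $T\Omega=c\,\Omega$ for some $c\in\C$. Hence $\Pi\ee^{\ii\hat v}(T-c)\xi=0$ for all $v$ and all $\xi\in\cW$. This gives $T=c$ on $\cW$.

\emph{Step 3.} We do not assume that $\cW$ is dense in $S$. By continuity, $\|(T-c)\xi\|\le C\sum_j\|u_j\xi\|$ for finitely many words $u_j$. Choose $R$ so that their Laurent polynomials map $\cH_R$ continuously to $\cH$. On $S\cap\cH_R$ the two meanings of $u_j$ agree, as one sees by pairing with $\cW$. Since $\cW$ is dense in $\cH_R$, the operator $T-c$ vanishes on $S\cap\cH_R$.

Apply Lemma \ref{denom} to a set $\Gamma$ whose convex hull contains a large ball. For $\xi\in S$, $\eta\in\cW$ and $\gamma\in\Gamma$ we have $\<a\xi,X^\gamma\eta\>=\<(X^\gamma a)\xi,\eta\>$. Hence $a\xi\in\dom X^\gamma$, and by convexity $aS\subset S\cap\cH_R$. The two-sided ideal $\{u\in A:(T-c)u=0\text{ on }S\}$ therefore contains $a\ne0$. Since $A$ is simple, $T=c$. \qed

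\end{document}
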